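\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\risk}{\mathcal{R}_n}
\newcommand{\cP}{\mathcal{P}^{\beta}_{\alpha,L}}
\newcommand{\cM}{\mathcal{M}^{\beta,q}_{\alpha,L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{Sharp score estimation in every dimension\\ via localized score matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax $L^2(\rho)$ risk of estimating the score of a density $\rho$ on $\R^d$ from $n$ samples, up to constants that do not depend on the dimension. For $\alpha$-subgaussian densities with $L$-Lipschitz score and $\kappa=\alpha^2L\ge2$, the risk is of order $L(\kappa^{d/2}/n)^{2/(d+4)}$ when $n\ge(C\kappa)^{d/2}$. It is of order $dL$, which the zero estimator attains, when $n\le(c\kappa)^{d/2}$. This removes a logarithmic factor and a factor $d$ from the upper bound of Wibisono, Wu and Yang. The same result holds for H\"older scores of every order $\beta>0$, with exponent $2\beta/(d+2\beta+2)$, which answers their question about $\beta>1$. With a moment condition in place of subgaussianity (finite variance in the Lipschitz case), we obtain the risk for all $n$ and $d$. The estimator fits polynomials of degree about $d$ by score matching, in a Gaussian window whose width is set by a stopping rule.
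\end{abstract}

\tableofcontents

\section{Introduction}

Langevin samplers and score-based generative models (SGMs) access a density $\rho$ through its \textbf{score} $s=\nabla\log\rho$. Their guarantees depend on an estimate $\hat s$ through the loss
\[
\ell(\hat s,\rho)=\int_{\R^d}\|\hat s(x)-s(x)\|^2\rho(x)\,dx .
\]
Given i.i.d.\ observations $X_1,\dots,X_n$ from $\rho$, the minimax risk over a class $\mathcal C$ is
\[
\risk(\mathcal C)=\inf_{\hat s}\sup_{\rho\in\mathcal C}\E\,\ell(\hat s,\rho).
\]
Wibisono, Wu and Yang \cite{WWY} studied the class $\mathcal P_{\alpha,L}$ of $\alpha$-subgaussian densities with $L$-Lipschitz score. Their main theorem states that, for fixed $d$ and large $n$,
\begin{equation}\label{eq:wwy}
\risk(\mathcal P_{\alpha,L})\le C\,d\,\alpha^2L^2(\log n)^{\frac d{d+4}}\,n^{-\frac2{d+4}} .
\end{equation}
They also proved a lower bound $c(d,\alpha)n^{-2/(d+4)}$ for a suitable $L=L(d,\alpha)$. They asked for the rate when the score is smoother than Lipschitz, and for lower bounds that allow $d$ to grow with $n$.

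We treat all orders of smoothness together. Let $\beta>0$ and $k=\lceil\beta\rceil$. Call a positive $C^1$ density \textbf{$(\beta,L)$-smooth} if, for all $x,y$,
\begin{align*}
\beta\le1:&\quad \|s(x)-s(y)\|\le\max\{L\|x-y\|,\ L^{\frac{1+\beta}2}\|x-y\|^\beta\};\\
\beta>1:&\quad s\text{ is $L$-Lipschitz and }\|D^{k-1}s(x)-D^{k-1}s(y)\|_\op\le L^{\frac{1+\beta}2}\|x-y\|^{\beta-k+1}.
\end{align*}
For $\beta<1$ this is a local H\"older condition. A global one would force $\rho(x)\ge ce^{-C\|x\|^{1+\beta}}$, which no subgaussian density satisfies. For $\beta>1$ some lower-order control is necessary, since otherwise arbitrarily narrow Gaussians make the risk infinite.

Let $\cP$ be the class of $(\beta,L)$-smooth, $\alpha$-subgaussian densities, so that $\mathcal P^1_{\alpha,L}=\mathcal P_{\alpha,L}$. Let $\cM$ be the class of $(\beta,L)$-smooth densities with $\E\|X-x_0\|^q\le(\alpha\sqrt d)^q$ for some $x_0$. Put
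\[
\kappa=\alpha^2L,\qquad \nu=\frac{\kappa^{d/2}}n,\qquad \gamma=\frac{2\beta}{d+2\beta+2}.
\]
Our contributions are as follows. All constants depend only on $\beta$, and on $q$ where it appears.
\begin{enumerate}
\item For $\kappa\ge2$ we prove
\begin{equation}\label{eq:mainP}
\risk(\cP)\asymp
\begin{cases}
L\,\nu^{\gamma}, & n\ge(C\kappa)^{d/2},\\
dL, & n\le(c\kappa)^{d/2}.
\end{cases}
\end{equation}
For $\beta=1$ the first line improves \eqref{eq:wwy} by the factor $d\,\kappa^{4/(d+4)}(\log n)^{d/(d+4)}$, and shows that only a universal constant remains to be gained. For $\beta>1$ it settles the question of \cite{WWY}. Between the two thresholds we show only that the risk lies between $cL$ and $6dL$.

\item Subgaussianity is not needed for the rate. For $q\ge2\beta$, $\kappa\ge C$ and \emph{all} $n,d\ge1$,
\begin{equation}\label{eq:mainM}
\risk(\cM)\asymp L\min\big\{d,\ \nu^\gamma+d\,\nu^{\frac q{d+q}}\big\}.
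\end{equation}
In particular, for Lipschitz scores and finite variance, the risk is within universal constants of $L\min\{d,\nu^{2/(d+4)}+d\nu^{2/(d+2)}\}$. The estimator does not use $\alpha$ or $q$.

\item We determine the sample complexity over $\cP$ up to a factor $C^d$ at every accuracy up to a constant fraction of the trivial one. For SGMs, this replaces a factor $d^{d/2+2}$ in the sample size of \cite{WWY} by $C^d$.
\end{enumerate}

\subsection{Main idea}

Take $L=1$. Because $\gamma\le2\beta/d$, a factor $C^d$ in the variance changes the optimized risk only by a constant. The whole difficulty with the dimension is therefore in the bias. For Lipschitz scores, Gaussian smoothing at variance $h$ has squared bias of order $dh$, and this is the source of the factor $d$ in \eqref{eq:wwy}.

We use the Gaussian kernel only to localize. Let $\mu_{h,y}$ be the law of $X\sim\rho$ given $X+\sqrt hZ=y$, with $Z\sim\N(0,I_d)$. For small $h$ it is comparable to a strongly log-concave measure, and we show that
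\[
\inf_{\deg g\le d+k}\|s-g\|^2_{\mu_{h,y}}\le Ch^\beta ,
\]
with no factor $d$. Polynomials of this degree have only $C^d$ coefficients, so we can afford to fit them.

The logarithm in \eqref{eq:wwy} comes from using one bandwidth everywhere. We instead shrink the window around the query point along a Brownian path, and stop when the local sample size falls below a threshold. Since this is a stopping time, the query point still has conditional law $\mu_{h,y}$, which is the measure used in the fit.

For the lower bound, bumps with disjoint supports lose powers of $d$. We perturb by a Gaussian random field instead, and cut out its rare large derivatives by a multiscale procedure. The second line of \eqref{eq:mainP} comes from exponentially many wells at hidden positions.

\subsection{Related work}

\paragraph{Score estimation in fixed dimension.}
Besides \eqref{eq:wwy}, \cite{WWY} gives an upper bound $\tilde O(n^{-\gamma})$ for $\beta\le1$. A local H\"older condition with $\beta\le1$ is used for private estimation in \cite{GHWY}. Higher smoothness has been treated for densities bounded below on an interval \cite{DKXZ} and on the torus \cite{BPT}. Lewis et al.\ \cite{LFRXS} study log-concave densities on the line with a locally adaptive estimator. Scores of Gaussian convolutions are the subject of \cite{ZYLL,YY}, and Liu \cite{Liu} finds their sharp rates under general tail constraints using clipped local polynomial fits of the density. None of these results tracks the optimal dependence on $d$.

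\paragraph{Growing dimension.}
The closest work is by Baliga \cite{Bal}. He considers densities with bounded log-Hessian whose posterior covariance is bounded at every noise level. For large $d$, he shows that the \emph{logarithm} of the sample size needed for loss $d/m$ is of order $\log\binom{d+m}m$. This already gives an $e^{\Omega(d)}$ lower bound for $\mathcal P_{\alpha,L}$, but it leaves the constant in the exponent undetermined. We make no covariance assumption, and we determine the risk itself. The classes also behave differently: a small relative error costs $d^{O(1)}$ samples in his class and at least $(c\kappa)^{d/2}$ in ours. His lower bounds also use Gaussian fields, with other devices to enforce the Hessian bound. Our cutoff controls derivatives of every order and adapts the hierarchy of sparse sets used in \cite{DRS}. Hidden wells appear in the query lower bounds for sampling of \cite{HZ}.

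\paragraph{Localization and polynomial approximation.}
Score matching is due to Hyv\"arinen \cite{Hyv}, and a kernel-localized version appears in \cite{SZD}. The measures $\mu_{h,y}$ along a Brownian path form Eldan's stochastic localization \cite{Eld}. Lemma~\ref{lem:decay} below is not new. It follows from the heat-flow calculus of Klartag and Putterman \cite{KP}, and decay estimates of this kind are proved in \cite{Bal,GR}. Baliga reports that the resulting approximation rate was announced by Bizeul and Klartag. We include a short proof, and combine the lemma with a dyadic decomposition to cover all $\beta$.

\subsection{Notations and definitions}

Write $\varphi_t$ for the density of $\N(0,tI_d)$, $\rho_t=\rho*\varphi_t$, and $\|f\|_\mu^2=\int\|f\|^2d\mu$. The norm $\|\cdot\|_\op$ of a multilinear map is its largest Euclidean norm on unit vectors. The ball $\Ball_r$ of radius $r$ about the origin satisfies $(2t)^d\le\vol(\Ball_{t\sqrt d})\le(5t)^d$.

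A vector $X$ is $\alpha$-subgaussian if $\E e^{\ip v{X-\E X}}\le e^{\alpha^2\|v\|^2/2}$ for all $v$. Integrating over a Gaussian $v$ gives $\E e^{\|X-\E X\|^2/(4\alpha^2)}\le2^{d/2}$. Hence, with a universal $C$,
\begin{equation}\label{eq:sgmom}
(\E\|X-\E X\|^q)^{1/q}\le C\alpha\sqrt{d+q}\qquad(q>0).
\end{equation}

The constants $c,C>0$ may change from line to line and never depend on $d,n,\alpha,L$. Replacing $X$ by $\sqrt LX$ turns $(\alpha,L)$ into $(\sqrt\kappa,1)$ and divides the loss by $L$. \emph{We therefore take $L=1$ in all proofs}, so that $\nu=\alpha^d/n$.

\section{Main results}

\subsection{Score estimator via localized score matching}

Let $L=1$ and $n\ge2$. Split the indices into sets $I_1,I_2$, each of size at least $n/3$. Define
\[
K_{h,y}(x)=e^{-\frac{\|x-y\|^2}{2h}},\qquad p_h(y)=\int K_{h,y}\,\rho,\qquad \mu_{h,y}=\frac{K_{h,y}\,\rho}{p_h(y)},\qquad \hat p_h(y)=\frac1{|I_1|}\sum_{i\in I_1}K_{h,y}(X_i).
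\]
Let $\mathcal Q$ be the space of polynomial vector fields of total degree at most $m=d+k$. Let $\hat g_{h,y}$ minimize
\begin{equation}\label{eq:fit}
\sum_{i\in I_2}K_{h,y}(X_i)\Big[\|g(X_i)\|^2+2\,\mathrm{div}\,g(X_i)-\frac2h\ip{g(X_i)}{X_i-y}\Big]
\end{equation}
over $g\in\mathcal Q$, and set $\hat g_{h,y}=0$ if there is no unique minimizer. For a constant $B=B(\beta)\ge1$ fixed below, put
\[
h_j=\frac{2^{-j}}{8(1+\beta)},\qquad \theta_j=\frac{B^d}{nh_j^{1+\beta}},\qquad r_j=\sqrt{d/h_j}\qquad(j\ge0).
\]
Given a query point $x$, draw a standard Brownian motion $W$ in $\R^d$ and set
\[
Y_j=x+W_{h_j},\qquad J=\min\{j\ge0:\hat p_{h_j}(Y_j)\le\theta_j\}.
\]
The index $J$ is bounded, because $\hat p_h\le1$. Let $\tilde s(x)=0$ if $J=0$. Otherwise let $\tilde s(x)$ be the projection of $\hat g_{h_J,Y_J}(x)$ onto $\Ball_{r_J}$. Our estimator is the average
\begin{equation}\label{eq:est}
\hat s(x)=\E_W[\tilde s(x)].
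\end{equation}
Its risk obeys the following bound, with no assumption on the tails.

\begin{theorem}\label{thm:upper}
For all $\beta>0$, $d\ge1$, $n\ge2$ and every $(\beta,1)$-smooth $\rho$, the estimator \eqref{eq:est} satisfies
\[
\E\,\ell(\hat s,\rho)\le Cn^{-\gamma}\int\rho^{1-\gamma}+Cd\int\min\Big\{\rho_{h_0},\frac{C^d}n\Big\}.
\]
\end{theorem}

\begin{proof}
We use Lemmas~\ref{lem:basic} and~\ref{lem:local} from Appendix~\ref{app:upper}, and assume $\int\rho^{1-\gamma}<\infty$. Let the query point $X\sim\rho$ be independent of the sample and of $W$. By Jensen's inequality it suffices to bound $\E\|\tilde s(X)-s(X)\|^2$. Write
\[
Z_j=W_{h_j}/\sqrt{h_j},\qquad p_j=p_{h_j}(Y_j),\qquad \hat p_j=\hat p_{h_j}(Y_j),\qquad \omega_j=\min\{1,\theta_j/p_j\}.
\]
Given $(X,W)$, the variable $\hat p_j$ has mean $p_j$ and variance at most $3p_j/n$. Also $n\theta_j\ge1$. Chebyshev's inequality (when $p_j>2\theta_j$) and Markov's inequality give
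\begin{equation}\label{eq:select}
\Prob(\hat p_j\le\theta_j\mid X,W)\le12\,\omega_j,\qquad \frac{\theta_j}{p_j}\,\Prob(\hat p_j>\theta_j\mid X,W)\le\omega_j .
\end{equation}
Define an oracle bandwidth by
\[
\bar h(x,z)=\Big(\frac{eB^de^{\|z\|^2/2}}{n\rho(x)}\Big)^{\gamma/\beta}.
\]
Since $\beta/\gamma=1+\beta+d/2$, Lemma~\ref{lem:basic}(b) gives $\theta_j/p_j\le(\bar h(X,Z_j)/h_j)^{\beta/\gamma}$. Hence
\begin{equation}\label{eq:omega}
\omega_j\le\min\big\{1,(\bar h(X,Z_j)/h_j)^{1+\beta}\big\}\le(\bar h(X,Z_j)/h_j)^\beta .
\end{equation}
Every pair $(X,Z_j)$ has the law of $(X,Z)$, with $Z\sim\N(0,I_d)$ independent of $X$. Write $\bar h=\bar h(X,Z)$. From $d\gamma\le2\beta$ and $(1-\gamma)^{-1}=1+\frac{2\beta}{d+2}$ we get
\begin{equation}\label{eq:hbar}
\E\bar h^\beta=(eB^d/n)^\gamma(1-\gamma)^{-d/2}\int\rho^{1-\gamma}\le Cn^{-\gamma}\int\rho^{1-\gamma}.
\end{equation}

Let $S_j=\max\{\|s(X)\|,\|Z_j\|\}$ and suppose $J=j$. If $S_j>r_j$, then $\|\tilde s(X)-s(X)\|\le2S_j$. If $S_j\le r_j$, then $s(X)\in\Ball_{r_j}$, so projecting does not increase the error. In that case $\|Y_j-X\|\le r_j$, and hence $\|s(Y_j)\|\le2r_j$. Therefore
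\begin{align*}
\E\|\tilde s(X)-s(X)\|^2\le{}&\sum_{j\ge1}\E\Big[\ind{J=j,\ \|s(Y_j)\|\le2r_j}\min\{\|\hat g_{h_j,Y_j}(X)-s(X)\|^2,4r_j^2\}\Big]\\
&+4\sum_{j\ge0}\E\big[\ind{J=j,\ S_j>r_j}S_j^2\big]+r_0^2\,\Prob(J=0).
\end{align*}

\paragraph{First term:}
Let $\mathcal F_j$ be generated by $(X_i)_{i\in I_1}$ and $Y_0,\dots,Y_j$. The indicator is $\mathcal F_j$-measurable. The increments $Y_i-Y_j$, $i<j$, are independent of $(X,Y_j)$. So given $\mathcal F_j$, the point $X$ has law $\mu_{h_j,Y_j}$ and is independent of $(X_i)_{i\in I_2}$. By Lemma~\ref{lem:local}, the $j$th summand is at most
\[
h_j^\beta\,\E\Big[\ind{J=j}\Big(C+\Big(\frac{C_1}B\Big)^d\frac{\theta_j}{p_j}\Big)\Big].
\]
We fix $B=2C_1$. Given $\mathcal F_{j-1}$, the density of $Y_j$ is $\rho_{h_j}(y)\varphi_{h_j}(Y_{j-1}-y)/\rho_{h_{j-1}}(Y_{j-1})$. Since $p_h=(2\pi h)^{d/2}\rho_h$, this gives the identity
\[
\E[1/p_j\mid\mathcal F_{j-1}]=2^{d/2}/p_{j-1}.
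\]
The event $J=j$ implies both $\hat p_j\le\theta_j$ and $\hat p_{j-1}>\theta_{j-1}$. Thus \eqref{eq:select} yields
\[
\Prob(J=j)\le12\,\E\omega_j,\qquad \E\big[\ind{J=j}\,\theta_j/p_j\big]\le2^{1+\beta+d/2}\,\E\omega_{j-1}.
\]
By \eqref{eq:omega}, and by summing two geometric series, the first term is at most
\[
C\,\E\sum_{j\ge0}h_j^\beta\min\{1,(\bar h/h_j)^{1+\beta}\}\le C\,\E\bar h^\beta .
\]

\paragraph{Second term:}
Let $S=\max\{\|s(X)\|,\|Z\|\}$. By \eqref{eq:select} and \eqref{eq:omega}, this term is at most
\[
48\,\E\Big[\bar h^\beta S^2\sum_{j\ge0}h_j^{-\beta}\ind{h_jS^2>d}\Big]\le C\,\E\big[\bar h^\beta S^{2+2\beta}\ind{S^2>d/h_0}\big].
\]
Put $a=1-\gamma$. Then $a\ge1/(1+\beta)=8h_0$, so
\[
S^{2+2\beta}\ind{S^2>d/h_0}\le Ce^{aS^2/8}\ind{aS^2/8>d}\le Ce^{-d}e^{aS^2/4}.
\]
Reweight the law of $(X,Z)$ by $\bar h^\beta/\E\bar h^\beta$. Then $X$ has density proportional to $\rho^a$, and $Z\sim\N(0,I_d/a)$. By Lemma~\ref{lem:basic}(c), $e^{aS^2/4}$ has mean at most $(e+1)2^{d/2}$ under this law. The second term is therefore at most $C\,\E\bar h^\beta$.

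\paragraph{Third term:}
By \eqref{eq:select} and $Y_0\sim\rho_{h_0}$,
\[
r_0^2\,\Prob(J=0)\le Cd\,\E\omega_0=Cd\int\min\{\rho_{h_0},(2\pi h_0)^{-d/2}\theta_0\}.
\]

\paragraph{Combining the bounds.}
Adding the three terms and applying \eqref{eq:hbar} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\kappa\ge1$. For $q\ge2\beta$ and all $n$, we have $\risk(\cM)\le CL(\nu^\gamma+d\nu^{q/(d+q)})$. If $n\ge(C\kappa)^{d/2}$, then $\risk(\cP)\le CL\nu^\gamma$. Both risks are always at most $6dL$.
\end{corollary}

\begin{proof}
The zero estimator has loss at most $6d$ by Lemma~\ref{lem:basic}(c). This also covers $n=1$. Let $w(x)=(1+\|x-x_0\|^2/(d\alpha^2))^\beta$, with $x_0=\E X$ in the subgaussian case. In both classes $\int w\rho\le C$. H\"older's inequality gives
\[
\int\rho^{1-\gamma}\le\Big(\int w\rho\Big)^{1-\gamma}\Big(\int w^{-\frac{d+2}{2\beta}}\Big)^\gamma\le C\,\vol(\Ball_{\alpha\sqrt d})^\gamma\le C\alpha^{d\gamma},
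\]
where we used $\int(1+\|x\|^2/R^2)^{-(d+2)/2}dx=\vol(\Ball_R)$. So the first term in Theorem~\ref{thm:upper} is at most $C\nu^\gamma$.

Next, suppose that a density $f$ satisfies $\int\|x-x_0\|^qf\le(\sigma\sqrt d)^q$. Splitting at radius $t\sigma\sqrt d$ gives
\[
\int\min\{f,\Lambda\}\le\inf_{t>0}\big[t^{-q}+\Lambda(5\sigma t)^d\big]\le2\big(\Lambda(5\sigma)^d\big)^{\frac q{d+q}}.
\]
Apply this to $f=\rho_{h_0}$ with $\sigma=C\alpha$. For $\cM$ it gives the claim. For $\cP$, \eqref{eq:sgmom} allows $q=2\beta d$, so the second term in Theorem~\ref{thm:upper} is at most $Cd(C^d\nu)^{2\beta/(1+2\beta)}$. Since $\gamma\le2\beta/(3+2\beta)$, this is at most $\nu^\gamma$ once $\nu\le C_2^{-d}$ for a large constant $C_2$.
\end{proof}

\subsection{Minimax lower bounds}

The next two theorems are proved in Appendices~\ref{app:field} and~\ref{app:wells}. Both hold for all $\beta>0$ and $n,d\ge1$.

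\begin{theorem}\label{thm:field}
If $\kappa\ge2$, then $\risk(\cP)\ge cL\min\{1,\nu^\gamma\}$.
\end{theorem}

\begin{theorem}\label{thm:wells}
\begin{enumerate}
\item[(a)] If $n\le(c\kappa)^{d/2}$, then $\risk(\cP)\ge cdL$.
\item[(b)] If $q>0$ and $\kappa\ge C$, then $\risk(\cM)\ge cdL\min\{1,\nu^{q/(d+q)}\}$.
\end{enumerate}
\end{theorem}

Together with the upper bounds, they give the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Statement \eqref{eq:mainP} holds for $\kappa\ge2$, and \eqref{eq:mainM} holds for $q\ge2\beta$ and $\kappa\ge C$. Moreover, let $\kappa\ge2$ and $0<\epsilon^2\le cdL$. The least $n$ with $\risk(\cP)\le\epsilon^2$ lies between $c^dN$ and $C^dN$, where
\[
N=\kappa^{d/2}\max\{1,L/\epsilon^2\}^{\frac{d+2\beta+2}{2\beta}} .
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:upper} and Theorems~\ref{thm:field} and~\ref{thm:wells}(a) give \eqref{eq:mainP}. By \eqref{eq:sgmom}, $\mathcal P^\beta_{c\alpha,L}\subset\cM$. Since $c^{d\gamma}\ge c^{2\beta}$, Theorem~\ref{thm:field} also applies to $\cM$ for large $\kappa$. With Theorem~\ref{thm:wells}(b) and Corollary~\ref{cor:upper}, this gives \eqref{eq:mainM}.

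For the last claim, note that $1/\gamma\le Cd$. So $C^dN$ samples suffice by Corollary~\ref{cor:upper}. Let $c_0\le1$ be a constant that works in both lower bounds, and let $\epsilon^2<c_0dL$. If $\epsilon^2<c_0L$, Theorem~\ref{thm:field} forces $n\ge\kappa^{d/2}(c_0L/\epsilon^2)^{1/\gamma}\ge c^dN$. Otherwise $N\le C^d\kappa^{d/2}$, and Theorem~\ref{thm:wells}(a) forces $n>(c_0\kappa)^{d/2}$.
\end{proof}

\section{Application to SGM}

Let $\rho^{(t)}$ be the law of $e^{-t}X+\sqrt{1-e^{-2t}}Z$, where $X\sim\rho$ and $Z\sim\N(0,I_d)$. Assume that every $\rho^{(t)}$ has an $L$-Lipschitz score, with $L\ge1$. Run the DDPM sampler with horizon $T\ge1$ and step $\eta\lesssim1/L$, using score estimates whose expected loss is at most $\epsilon_{\rm sc}^2$ at each grid time. By \cite{CCL}, in the form of \cite[Proposition 1]{WWY}, the law $\hat\rho$ of its output satisfies
\begin{equation}\label{eq:ddpm}
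\E\,\mathrm{TV}(\hat\rho,\rho)\lesssim e^{-T}\sqrt{\KL(\rho\|\varphi_1)}+\big(L\sqrt{d\eta}+L\eta\sqrt{\E\|X\|^2}+\epsilon_{\rm sc}\big)\sqrt T .
\end{equation}

\begin{corollary}
Suppose also that $\rho$ is $\alpha$-subgaussian with $\alpha^2\ge2$, and let $\epsilon\le1$. Then
\[
n\ge C^d\alpha^dL^{d+2}(\sqrt T/\epsilon)^{d+4}
\]
samples suffice to make the term $\epsilon_{\rm sc}\sqrt T$ in \eqref{eq:ddpm} at most $\epsilon$.
\end{corollary}

\begin{proof}
Scaling the observations and adding fresh noise gives an i.i.d.\ sample from $\rho^{(t)}\in\mathcal P_{\alpha,L}$. Apply Theorem~\ref{thm:main} with $\beta=1$ and target loss $\epsilon^2/T$ at each grid time.
\end{proof}

The corresponding sample size in \cite[Corollary 1]{WWY} is $\tilde O(d^{d/2+2}\alpha^dL^{d+2}\epsilon^{-(d+4)})$. Ours does not depend on the step size.

\section{Discussion}

For the moment class, \eqref{eq:mainM} covers every sample size and dimension. For the subgaussian class, \eqref{eq:mainP} shows that the risk falls by a factor of order $d$ while $n^{2/d}/\kappa$ passes between two constants. We have not located this transition more precisely. We also leave open the ranges $1<\kappa<2$ and $q<2\beta$, and adaptation to unknown $\beta$ and $L$. Each local fit solves a linear system of size $C^d$, which is at most a fixed power of $n$ in the first regime of \eqref{eq:mainP}.

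\appendix

\section{Details for proof of Theorem~\ref{thm:upper}}\label{app:upper}

Throughout this appendix $\rho$ is $(\beta,1)$-smooth. In particular $\|s(x)-s(y)\|\le\max\{1,\|x-y\|\}$.

\subsection{Preliminary results}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $|\log\rho(x+z)-\log\rho(x)-\ip{s(x)}z|\le1+\|z\|^2/2$ for all $x,z$.
\item[(b)] $p_h(y)\ge e^{-1}h^{d/2}\rho(x)e^{-\|x-y\|^2/(2h)}$ for all $x,y$ and $h\le1$.
\item[(c)] If $0<a\le1$ and $X$ has density proportional to $\rho^a$, then $\E e^{a\|s(X)\|^2/4}\le e\,2^{d/2}$. In particular $\|s\|_\rho^2\le6d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is at most $\int_0^{\|z\|}\max\{1,t\}\,dt$.

(b) Put $v=s(x)-(x-y)/h$. By (a),
\[
p_h(y)\ge e^{-1}\rho(x)e^{-\frac{\|x-y\|^2}{2h}}\int e^{\ip vz-(1+1/h)\|z\|^2/2}dz .
\]
The integral is at least $(2\pi h/(1+h))^{d/2}\ge h^{d/2}$.

(c) By (a), $\rho(x+v/a)^a\ge\rho(x)^ae^{\ip v{s(x)}-1-\|v\|^2/(2a)}$. Integrating in $x$ gives $\E e^{\ip v{s(X)}}\le e^{1+\|v\|^2/(2a)}$. Now average over $v\sim\N(0,aI_d/2)$. The last claim is Jensen's inequality with $a=1$.
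\end{proof}

\subsection{Bounding the approximation error}

Call a positive density $\mu$ \emph{$v^{-1}$-strongly log-concave} if $-\log\mu(x)-\|x\|^2/(2v)$ is convex.

\begin{lemma}[see \cite{KP,Bal,GR}]\label{lem:decay}
Let $\mu$ be $v^{-1}$-strongly log-concave. Let $w$ be continuous, of polynomial growth, and orthogonal in $L^2(\mu)$ to all polynomials of degree at most $m$. For $X\sim\mu$, put $w_\tau(y)=\E[w(X)\mid X+\sqrt\tau Z=y]$ and $\mu_\tau=\mu*\varphi_\tau$. Then
\[
\|w_\tau\|^2_{\mu_\tau}\le(1+\tau/v)^{-(m+1)}\|w\|_\mu^2 .
\]
\end{lemma}

\begin{proof}
Assume that $\mu$ is centered and $w\ne0$. Put $\Phi(\tau)=\|w_\tau\|_{\mu_\tau}^2$ and $\Psi(\tau)=\|\nabla w_\tau\|_{\mu_\tau}^2$. We have $\Phi>0$, because Gaussian convolution is injective. Let $\mathcal L_\tau=\Delta+\ip{\nabla\log\mu_\tau}{\nabla}$. The heat equation gives $\partial_\tau w_\tau=\frac12\Delta w_\tau+\ip{\nabla\log\mu_\tau}{\nabla w_\tau}$. Integration by parts and Bochner's formula then give
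\[
\Phi'=-\Psi,\qquad \Psi'=-\|\mathcal L_\tau w_\tau\|_{\mu_\tau}^2+\int\ip{\nabla w_\tau}{(\nabla^2\log\mu_\tau)\nabla w_\tau}\,d\mu_\tau .
\]
These identities are proved in \cite[Section 2]{KP} whenever $w\sqrt\mu$ decays faster than every exponential, as it does here.

The Brascamp--Lieb inequality \cite{BL} bounds the posterior covariance by $(1/v+1/\tau)^{-1}I_d$. Hence
\[
\nabla^2\log\mu_\tau(y)=\tau^{-2}\mathrm{Cov}(X\mid X+\sqrt\tau Z=y)-\tau^{-1}I_d\preceq-(v+\tau)^{-1}I_d .
\]
Also $\Psi=-\int w_\tau\mathcal L_\tau w_\tau\,d\mu_\tau\le\sqrt\Phi\,\|\mathcal L_\tau w_\tau\|_{\mu_\tau}$. So $\Psi'\le-\Psi^2/\Phi-\Psi/(v+\tau)$, which says that
\[
F(\tau)=(v+\tau)\frac{\Psi}{\Phi}=-\frac{d\log\Phi}{d\log(v+\tau)}
\]
is nonincreasing.

For large $\tau$ we use a moment-matching bound, as in \cite{WY}. Jensen's inequality gives $\mu_\tau\ge e^{-\E\|X\|^2/(2\tau)}\varphi_\tau$. With $X'$ an independent copy of $X$,
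\[
\Phi(\tau)=\int\frac{((w\mu)*\varphi_\tau)^2}{\mu_\tau}\le e^{\E\|X\|^2/(2\tau)}\,\E\big[w(X)w(X')e^{\ip X{X'}/\tau}\big]=O(\tau^{-(m+1)}),
\]
because the Taylor terms of order at most $m$ vanish. If $F(\tau_1)<m+1$ for some $\tau_1$, then $\Phi(\tau)$ would be at least a positive multiple of $\tau^{-F(\tau_1)}$ for large $\tau$, a contradiction. Thus $F\ge m+1$ everywhere. Integrate this from $\tau'$ to $\tau$, use $\Phi(\tau')\le\|w\|_\mu^2$, and let $\tau'\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:bias}
For all $h\le h_0$ and $y\in\R^d$, we have $\inf_{g\in\mathcal Q}\|s-g\|^2_{\mu_{h,y}}\le Ch^\beta$.
\end{lemma}

\begin{proof}
Let $V=-\log\rho$ and
\[
\tilde V(x)=\sup_z\big\{V(z)+\ip{\nabla V(z)}{x-z}-\|x-z\|^2/2\big\}.
\]
Then $V\le\tilde V\le V+1$ by Lemma~\ref{lem:basic}(a), and $\tilde V+\|x\|^2/2$ is convex. So the density $\mu\propto e^{-\tilde V}K_{h,y}$ is $(2h)^{-1}$-strongly log-concave, and $\mu_{h,y}\le e\mu$. Let $w$ be $s$ minus its $L^2(\mu)$ projection onto $\mathcal Q$. It suffices to show $\|w\|_\mu\le Ch^{\beta/2}$.

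Write $P_\tau f=f*\varphi_\tau$. Applying Lemma~\ref{lem:decay} to each coordinate of $w$,
\begin{equation}\label{eq:pair}
|\ip w{P_\tau f}_\mu|=|\ip{w_\tau}f_{\mu_\tau}|\le\Big(1+\frac\tau{2h}\Big)^{-\frac{m+1}2}\|w\|_\mu\|f\|_{\mu_\tau}.
\end{equation}
Let $R_\tau=(I-P_\tau)^ks$. Up to sign, $R_\tau$ is the expectation of the $k$-fold finite difference of $s$ with independent steps $U_1,\dots,U_k\sim\N(0,\tau I_d)$. For $\beta\ge1$ this difference has norm at most $\|U_1\|\cdots\|U_{k-1}\|\,\|U_k\|^{\beta-k+1}$. For $\beta<1$ it has norm at most $\|U_1\|^\beta+\|U_1\|$. With $\tau_i=2^ih/d$, we obtain in both cases
\[
\|R_{\tau_i}\|_\infty\le2\cdot2^{ik/2}h^{\beta/2}\qquad(i\ge0).
\]
Since $I-P_{2\tau}=(I+P_\tau)(I-P_\tau)$,
\[
R_{\tau_{i+1}}-R_{\tau_i}=[(I+P_{\tau_i})^k-I]R_{\tau_i}=P_{\tau_i}f_i,\qquad \|f_i\|_\infty\le2^k\|R_{\tau_i}\|_\infty .
\]
Moreover, $s-R_\tau$ is a fixed linear combination of $P_\tau s,\dots,P_{k\tau}s$, and $\|s\|_{\mu_\tau}=O(\sqrt\tau)$. So \eqref{eq:pair} gives $\ip w{s-R_\tau}_\mu\to0$ as $\tau\to\infty$. Telescoping,
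\[
\|w\|_\mu^2=\ip ws_\mu=\ip w{R_{\tau_0}}_\mu+\sum_{i\ge0}\ip w{P_{\tau_i}f_i}_\mu
\le Ch^{\beta/2}\|w\|_\mu\Big[1+\sum_{i\ge0}2^{ik/2}\Big(1+\frac{2^{i-1}}d\Big)^{-\frac{m+1}2}\Big].
\]
Finally $m+1=d+k+1$, and $(1+t/N)^N$ increases with $N$. Hence
\[
(1+2^{i-1}/d)^{m+1}\ge(1+2^{i-1}/(k+1))^{k+1},
\]
and the $i$th term of the series is at most $C2^{-i/2}$.
\end{proof}

\subsection{Bounding the local risk}

\begin{lemma}\label{lem:local}
There is $C_1=C_1(\beta)\ge1$ such that, if $h\le h_0$ and $\|s(y)\|^2\le4d/h$, then
\[
\E\int\min\{\|\hat g_{h,y}-s\|^2,4d/h\}\,d\mu_{h,y}\le Ch^\beta+\frac{C_1^d}{nh\,p_h(y)} .
\]
\end{lemma}

\begin{proof}
Drop the subscripts $h,y$ and put $u=(x-y)/\sqrt h$. We have $|\ip{\sqrt hs(y)}u|\le8d+\|u\|^2/8$. So by Lemma~\ref{lem:basic}(a), the density of $u$ under $\mu$ is proportional to a function lying between $e^{-9d-\|u\|^2}$ and $e^{9d-\|u\|^2/4}$. After normalization it lies between $C^{-d}e^{-\|u\|^2}$ and $C^de^{-\|u\|^2/4}$. In particular $\|s\|_\mu^2\le C^d/h$.

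Let $\phi(u)$ be the vector of Hermite polynomials of total degree at most $m$, orthonormal for the weight $\pi^{-d/2}e^{-\|u\|^2}$. Then $\Sigma=\int\phi\phi^\top d\mu$ has smallest eigenvalue $\lambda\ge C^{-d}$. Mehler's formula, summed over all multi-indices $\iota$, reads
\[
\sum_\iota t^{|\iota|}\phi_\iota(u)^2=(1-t^2)^{-d/2}e^{2t\|u\|^2/(1+t)} .
\]
Taking $t=1/15$ gives $\|\phi(u)\|^2\le C^de^{\|u\|^2/8}$. The relation $\partial_l\phi_\iota=\sqrt{2\iota_l}\,\phi_{\iota-e_l}$ gives $\|D\phi\|_F^2\le2(m+d)\|\phi\|^2$. As $K=e^{-\|u\|^2/2}$, we conclude that
\begin{equation}\label{eq:sup}
K\|\phi\|^4\le C^d,\qquad K\|\phi u^\top-D\phi\|_F^2\le C^d\qquad\text{for all }u.
\end{equation}

For $g=\Theta^\top\phi$, the objective \eqref{eq:fit} is proportional to $\mathrm{tr}(\Theta^\top\hat\Sigma\Theta)-2\,\mathrm{tr}(\Theta^\top\hat F)$, where
\[
\hat\Sigma=\frac1{|I_2|p}\sum_{i\in I_2}(K\phi\phi^\top)(X_i),\qquad \hat F=\frac1{|I_2|p\sqrt h}\sum_{i\in I_2}\big(K(\phi u^\top-D\phi)\big)(X_i).
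\]
We have $\E\hat\Sigma=\Sigma$. Integration by parts gives $\E\hat F=F:=\int\phi s^\top d\mu$. By \eqref{eq:sup} and $\E K(X_1)=p$,
\[
\E\|\hat\Sigma-\Sigma\|_F^2\le\frac{C^d}{np},\qquad \E\|\hat F-F\|_F^2\le\frac{C^d}{nhp}.
\]
The $L^2(\mu)$ projection $g^*$ of $s$ onto $\mathcal Q$ has coefficients $\Theta^*=\Sigma^{-1}F$, and $\|\Theta^*\|_F^2\le\|s\|_\mu^2/\lambda\le C^d/h$.

On the event $\|\hat\Sigma-\Sigma\|_F\le\lambda/2$ we have $\hat\Sigma\succeq\Sigma/2$. The minimizer is then $\Theta^*+\hat\Sigma^{-1}E$, where $E=(\hat F-F)-(\hat\Sigma-\Sigma)\Theta^*$. Hence
\[
\|\hat g-s\|_\mu^2=\|g^*-s\|_\mu^2+\|\hat g-g^*\|_\mu^2\le Ch^\beta+4\|E\|_F^2/\lambda
\]
by Lemma~\ref{lem:bias}, and $\E\|E\|_F^2\le C^d/(nhp)$. The complementary event has probability at most $C^d/(np)$, and on it the integrand is at most $4d/h$.
\end{proof}

\section{Proof of Lower Bound (Theorem~\ref{thm:field})}\label{app:field}

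\subsection{A random field with bounded derivatives}

Let $G$ be the smooth centered Gaussian field on $\R^d$ with $\E G(x)G(y)=e^{-\|x-y\|^2/2}$.

\begin{lemma}\label{lem:cut}
There are a constant $A_0=A_0(\beta)$ and a random smooth function $\psi$, determined by $G$, with the following properties. Almost surely, $\|D^i\psi(x)\|_\op\le A_0$ for all $x$ and $0\le i\le k+1$. For every $x$,
\[
\E\|\nabla\psi(x)-\nabla G(x)/\sqrt d\|^2\le1/16 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be a maximal $1$-separated subset of $\R^d$. A ball of radius $t\ge1$ contains at most $(3t)^d$ of its points. For $z\in\mathcal Z$, put
\[
M(z)=\sup\{|D^iG(x)[v_1,\dots,v_i]|:\ \|x-z\|\le1,\ 0\le i\le k+1,\ \|v_l\|\le1\}.
\]
Differentiating the covariance shows that, for $i,i'\le k+2$ and directions of norm at most one,
\begin{equation}\label{eq:cov}
\big|\mathrm{Cov}(D^iG(x)[v],D^{i'}G(x')[v'])\big|\le C(1+\|x-x'\|)^{i+i'}e^{-\|x-x'\|^2/2}\le Ce^{-\|x-x'\|}.
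\end{equation}
Thus, for each $i$, the process defining $M(z)$ is $C$-Lipschitz from a product of $i+1$ unit balls into $L^2$. The Sudakov--Fernique inequality \cite{AT} gives $\E M(z)\le C\sqrt d$.

\paragraph{A hierarchy of bad points.}
Let $t_j=2\cdot20^j$, and let $A$ be a large constant. Define
\[
E_0=\{z\in\mathcal Z:M(z)>A\sqrt d\},\qquad E_{j+1}=\{z\in E_j:\ t_j<\|z-z'\|\le4t_j\text{ for some }z'\in E_j\}.
\]
Each $z\in E_j$ has a level-$j$ \emph{witness} in $E_0$, defined recursively. At level $0$ it is $\{z\}$. At level $j+1$ it is the union of level-$j$ witnesses of $z$ and $z'$.

A level-$j$ witness lies within distance $\sum_{i<j}4t_i<t_j/4$ of its root. It therefore consists of $2^j$ distinct points. Seen from any one of them, the others fall into groups of sizes $2^i$, $i<j$, with the $i$th group at distance more than $t_i/2$. The number $N_j$ of possible witnesses with a given root satisfies $N_0=1$ and $N_{j+1}\le(12t_j)^dN_j^2$. Hence $\log N_j\le C2^jd$.

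Fix a possible witness. The sum of $M$ over its points is the supremum of a centered Gaussian process, and its mean is at most $C2^j\sqrt d$. By \eqref{eq:cov}, the variances of this process are at most $C2^j(1+\sum_i2^ie^{2-t_i/2})\le C2^j$. The Borell--TIS inequality \cite{AT} and a union bound over witnesses give, for large $A$,
\begin{equation}\label{eq:rare}
\Prob(z\in E_j)\le\exp(-cA^22^jd).
\end{equation}

\paragraph{The cutoff.}
Choose greedily, in a fixed order, a maximal subset $S_j$ of $E_j\setminus E_{j+1}$ with pairwise distances greater than $t_j$. By the definition of $E_{j+1}$, these distances exceed $4t_j$. Let $\eta(u)\in[0,1]$ be a fixed smooth function of $\|u\|^2$, equal to $1$ on $\Ball_{3/2}$ and to $0$ outside $\Ball_2$. The operator norms of its derivatives are bounded independently of $d$. Set
\[
\chi_j(x)=1-\sum_{z\in S_j}\eta\Big(\frac{x-z}{t_j}\Big),\qquad \chi=\prod_{j\ge0}\chi_j,\qquad \psi=\frac{\chi G}{\sqrt d}.
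\]
By \eqref{eq:rare}, for each $x$,
\begin{equation}\label{eq:hit}
\sum_j\Prob(\chi_j\not\equiv1\text{ on }x+\Ball_1)\le\sum_j(9t_j)^de^{-cA^22^jd}\le e^{-c'A^2}.
\end{equation}
So almost surely the product is locally finite, and $\bigcap_jE_j=\emptyset$.

The seminorm $|f|_x=\sum_{i\le k+1}\|D^if(x)\|_\op/i!$ is submultiplicative by Leibniz's rule. The bumps in $\chi_j$ have disjoint supports, so $|\chi_j|_x\le1+C/t_j$. Hence $|\chi|_x\le C$.

Given $x$, choose $z\in\mathcal Z$ with $\|x-z\|<1$. If $z\notin E_0$, then $|G|_x\le eA\sqrt d$, so $|\psi|_x\le CA$. If $z\in E_0$, then $z\in E_j\setminus E_{j+1}$ for some $j$. In that case $x$ is at distance less than $t_j+1\le3t_j/2$ from $S_j$, so $\psi$ vanishes near $x$. This proves the derivative bounds.

Finally, $\psi=G/\sqrt d$ near $x$ outside an event whose probability is bounded by \eqref{eq:hit}. By Cauchy--Schwarz, the mean squared error is at most $CA^2e^{-c'A^2/2}$. This is at most $1/16$ for large $A$.
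\end{proof}

\subsection{The Bayes risk}

Let $\sigma^2=2\alpha^2/3\ge4/3$, $\varepsilon=1/(25A_0)$ and $h=\min\{1,(\sigma^d/n)^{\gamma/\beta}\}$. Our prior is the law of
\[
\rho_G(x)\propto\varphi_{\sigma^2}(x)\exp\big(\varepsilon h^{\frac{1+\beta}2}\psi(x/\sqrt h)\big).
\]
Since $|\psi|\le A_0$,
\begin{equation}\label{eq:ratio}
|\rho_G/\varphi_{\sigma^2}-1|\le h^{\frac{1+\beta}2}/10 .
\end{equation}

\paragraph{Membership in the class.}
The score of $\rho_G$ is $-x/\sigma^2+f(x)$, where $f(x)=\varepsilon h^{\beta/2}\nabla\psi(x/\sqrt h)$. We have $\|D^if\|_\op\le h^{(\beta-i)/2}/25$ for $0\le i\le k$. Hence
\[
\|D^{k-1}f(x)-D^{k-1}f(y)\|_\op\le\tfrac1{25}h^{\frac{\beta-k+1}2}\min\{2,\|x-y\|/\sqrt h\}\le\tfrac2{25}\|x-y\|^{\beta-k+1}.
\]
If $\beta\ge1$, then also $\|Df\|_\op\le1/25$. As $\sigma^{-2}\le3/4$, the density $\rho_G$ is $(\beta,1)$-smooth.

For subgaussianity, let $U=\ip vX$ with $X\sim\rho_G$, and put $t=\sigma\|v\|$. By \eqref{eq:ratio}, $|\E U|\le t/10$. For $t\ge1$,
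\[
\log\E e^{U-\E U}\le\tfrac1{10}+\tfrac{t^2}2+\tfrac t{10}\le\tfrac34t^2 .
\]
For $t\le1$,
\[
\log\E e^{U-\E U}\le\E[e^U-1-U]\le1.1\,(e^{t^2/2}-1)\le\tfrac34t^2 .
\]
Since $\frac34t^2=\alpha^2\|v\|^2/2$, we conclude that $\rho_G\in\mathcal P^\beta_{\alpha,1}$.

\paragraph{Bounding the information.}
Let $R=\sigma/\sqrt h$, and regard $\Xi=\nabla G/\sqrt d$ as a Gaussian element of $\mathcal H=L^2(\varphi_{R^2};\R^d)$. Then $\E\|\Xi\|_{\mathcal H}^2=1$. The spectral density of $G$ is $\varphi_1$, and $\|\xi\|^2\varphi_1(\xi)\le(2\pi)^{-d/2}$. By Plancherel's identity, for $g\in\mathcal H$,
\[
\mathrm{Var}\ip\Xi g_{\mathcal H}=\frac1d\int\big|\ip\xi{\widehat{g\varphi_{R^2}}(\xi)}\big|^2\varphi_1(\xi)\,d\xi\le(2\pi)^{d/2}\int\|g\|^2\varphi_{R^2}^2\le R^{-d}\|g\|_{\mathcal H}^2 .
\]
Let $P$ and $Q$ be the prior and posterior laws of $G$. The Donsker--Varadhan inequality gives
\[
\E_Q\ip\Xi g_{\mathcal H}\le\KL(Q\|P)+R^{-d}\|g\|_{\mathcal H}^2/2 .
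\]
Taking $g=R^d\E_Q\Xi$ yields $\|\E_Q\Xi\|_{\mathcal H}^2\le2R^{-d}\KL(Q\|P)$. The mean of $\KL(Q\|P)$ is the mutual information between $G$ and the sample. By \eqref{eq:ratio}, $\KL\le\chi^2$ and the choice of $h$, it is at most
\[
n\,\E\,\KL(\rho_G\|\varphi_{\sigma^2})\le nh^{1+\beta}/100\le R^d/100 .
\]
Thus every estimator $F$ has $\E\|F-\Xi\|_{\mathcal H}^2\ge1-\E\|\E_Q\Xi\|_{\mathcal H}^2\ge0.98$. By Lemma~\ref{lem:cut} and the triangle inequality, $\E\|F-\nabla\psi\|_{\mathcal H}^2\ge1/4$.

Given $\hat s$, apply this to $F(u)=(\hat s(\sqrt hu)+\sqrt hu/\sigma^2)/(\varepsilon h^{\beta/2})$. With \eqref{eq:ratio},
\[
\E\,\ell(\hat s,\rho_G)\ge0.9\,\varepsilon^2h^\beta/4\ge c\min\{1,\nu^\gamma\},
\]
where the last step uses $(\sigma/\alpha)^{d\gamma}\ge(2/3)^\beta$. \qed

\section{Proof of Lower Bound (Theorem~\ref{thm:wells})}\label{app:wells}

A density is $(\beta,1)$-smooth whenever $\|D^i\log\rho\|_\op\le1/2$ for $2\le i\le k+1$. We construct such densities from a flat background and disjoint wells.

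\paragraph{Wells.}
Fix a smooth function $\eta(u)$ of $\|u\|^2$ that equals $1-\|u\|^2$ on $\Ball_{1/2}$, lies in $[0,3/4]$ elsewhere, and vanishes outside $\Ball_1$. For $t\ge1$, let $w_t(x)=\delta t^2\eta(x/t)$. The constant $\delta\le1$ is chosen so that the derivatives of $w_t$ of orders $2,\dots,k+1$ have norm at most $1/2$. Put
\[
\Lambda_t=\int(e^{w_t}-1),\qquad f_t=(e^{w_t}-1)/\Lambda_t .
\]
Let $r=a\sqrt d$ for a large constant $a$, and let $t\ge r$. Integrating over $\Ball_{\sqrt d}$, and using $w_t(x)\le\delta t^2-\delta\|x\|^2/4$ on $\Ball_t$, we get
\begin{equation}\label{eq:well}
\Lambda_t\ge e^{\delta t^2-d},\qquad f_t(x)\le e^{d-\delta\|x\|^2/4}.
\end{equation}
In particular, for large $a$, $f_r$ puts mass at least $0.9$ on $\Ball_{r/2}$.

\paragraph{Background.}
Let $R=\sigma\sqrt d$, where $\sigma$ exceeds a large constant $\sigma_0$ chosen after $a$. Let $U(x)=d\,\Upsilon(x/R)$. Here $\Upsilon(u)\ge0$ is a fixed smooth function of $\|u\|^2$ that vanishes on $\Ball_4$ and equals $\|u\|^2$ outside $\Ball_5$. The derivatives of $U$ of orders $2,\dots,k+1$ have norm at most $C/\sigma^2\le1/2$. Since $e^{-U(x)}\le e^{25d-\|x\|^2/\sigma^2}$, the mass $\Lambda_0=\int e^{-U}$ satisfies $\sigma^d\le\Lambda_0\le(e^{26}\sigma)^d$. Put $f_0=e^{-U}/\Lambda_0$.

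\paragraph{The prior.}
Let $M=\lfloor(\sigma/4a)^d/40\rfloor$. For large $\sigma_0$ we have $M\ge(\sigma/320a)^d\ge20\cdot5^d$ and $2r\le R$. Draw anchors $z_1,\dots,z_M$ uniformly from $\Ball_R$ and offsets $\zeta_1,\dots,\zeta_M$ uniformly from $\Ball_r$, all independent. Put $y_i=z_i+\zeta_i$.

Let $\mathcal I$ be the set of $i$ such that $z_i$ is at distance more than $4r$ from every other anchor. Then $\Prob(i\notin\mathcal I)\le M(4r/R)^d\le1/40$. So $|\mathcal I|\ge M/2$ with probability at least $0.95$. The balls $y_i+\Ball_r$, $i\in\mathcal I$, are disjoint and lie in $\Ball_{2R}$. Therefore
\begin{equation}\label{eq:mix}
\rho\ \propto\ \exp\Big(-U+\sum_{i\in\mathcal I}w_r(\cdot-y_i)\Big)=\Lambda_0f_0+\Lambda_r\sum_{i\in\mathcal I}f_r(\cdot-y_i)
\end{equation}
is $(\beta,1)$-smooth. Its mixture weights do not depend on the offsets. If $|\mathcal I|\ge M/2$ and $a$ is large, \eqref{eq:well} gives
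\[
|\mathcal I|\Lambda_r\ge\tfrac12(\sigma/320a)^de^{(\delta a^2-1)d}\ge9\Lambda_0 ,
\]
so the wells carry at least $0.9$ of the mass.

\paragraph{An unvisited well.}
Generate the sample and an independent test point $X$ together with their mixture labels. Let $\mathcal E$ be the event that $|\mathcal I|\ge M/2$, that $X$ has a label $i\in\mathcal I$, and that no sample point has this label. Condition on the anchors, the labels and the sample, on the event $\mathcal E$. Then $X=z_i+\zeta_i+\xi$, where $\zeta_i$ is uniform on $\Ball_r$ and $\xi\sim f_r$ is independent of it.

With probability at least $0.9$ we have $\|\xi\|\le r/2$, and then $s(X)=-2\delta\xi$. By \eqref{eq:well}, the pair $(X,\xi)$ has density at most $e^d/\vol(\Ball_r)$. Also $X\in z_i+\Ball_{2r}$. So for any function $\hat s$,
\[
\Prob\big(\|\hat s(X)+2\delta\xi\|\le2\delta\sqrt d/300\big)\le(2e)^d\,\vol(\Ball_{\sqrt d/300})\le0.1 .
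\]
Consequently, every estimator satisfies
\begin{equation}\label{eq:miss}
\Prob\big(\|\hat s(X)-s(X)\|^2\ge cd\big)\ge0.8\,\Prob(\mathcal E).
\end{equation}

\paragraph{Proof of (a).}
We first check subgaussianity, using the Orlicz norm $\|\cdot\|_{\psi_2}$ and its standard properties \cite[Chapter 2]{Ver}. For a rotation-invariant vector $V$ and a unit vector $v$,
\[
\E\ip vV^{2l}=\frac{(2l-1)!!}{d(d+2)\cdots(d+2l-2)}\,\E\|V\|^{2l}.
\]
So $\E e^{\|V\|^2/(2\sigma^2)}\le C^d$ implies $\|\ip vV\|_{\psi_2}\le b:=C\sigma$. This applies to $f_0$, to $f_r$ and to the law of $y_i$.

For fixed $v$, the average $\frac1M\sum_ie^{\ip v{y_i}^2/(2b^2)}$ has mean at most $\sqrt2$ and variance at most $2/M$. It therefore exceeds $3$ with probability at most $1/M$. With probability at least $0.95$, it is at most $3$ for all $v$ in a $\frac12$-net of the sphere of size at most $5^d$.

Suppose that this holds and that $|\mathcal I|\ge M/2$. Under the uniform law on $\{y_i\}_{i\in\mathcal I}$, the seminorm $v\mapsto\|\ip vy\|_{\psi_2}$ is at most $Cb$ on the net, and hence at most $2Cb$ on the sphere. Convolving with $f_r$, mixing with $f_0$ and centering each cost at most a constant factor. So $\rho$ is $C_3\sigma$-subgaussian with probability at least $0.9$, for a constant $C_3$.

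Take $\sigma=\alpha/C_3$. For small $c$, the assumption $1\le n\le(c\alpha^2)^{d/2}$ implies $\sigma\ge\sigma_0$ and $n\le M/20$. Then
\[
\Prob(\mathcal E)\ge0.95\cdot0.9\,(1-2n/M)\ge0.75 .
\]
By \eqref{eq:miss}, with probability at least $0.5$ we have both $\rho\in\mathcal P^\beta_{\alpha,1}$ and $\|\hat s(X)-s(X)\|^2\ge cd$. This proves (a).

\paragraph{Proof of (b).}
Choose small constants $c_2$ and then $c_1\le1/2$, and put
\[
p=c_1\min\{1,\nu^{q/(d+q)}\},\qquad \sigma=c_2\alpha p^{-1/q}.
\]
For large $\alpha$ we have $\sigma\ge\sigma_0$ and $1/p\le\sigma^q$. Fix anchors with $|\mathcal I|\ge M/2$, and keep the offsets random.

Add one more well $w_t(\cdot-x_0)$ to the exponent in \eqref{eq:mix}, with $\|x_0\|=3R$ and $r\le t\le R$. It lies where $U=0$ and does not overlap the other wells, so smoothness is preserved. We choose $t$ so that this well has mixture weight $1-p$, that is,
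\[
\Lambda_t=(1/p-1)(\Lambda_0+|\mathcal I|\Lambda_r).
\]
The right side is at least $\Lambda_r$. It is at most $\sigma^q(C\sigma)^d\le e^{\delta\sigma^2d-d}\le\Lambda_R$ when $\sigma_0$ is large. So such a $t$ exists by continuity.

By \eqref{eq:well} and the Gaussian bound on $f_0$,
\[
\E\|X-x_0\|^q\le(C\sqrt d)^q+p\,(C\sigma\sqrt d)^q\le(\alpha\sqrt d)^q
\]
for small $c_2$ and large $\alpha$. Hence $\rho\in\mathcal M^{\beta,q}_{\alpha,1}$ for all values of the offsets. Moreover,
\[
\frac{np}M\le\Big(\frac{320a}{c_2}\Big)^d\frac{p^{(d+q)/q}}\nu\le\Big(\frac{320a\,c_1^{1/q}}{c_2}\Big)^d\le\frac1{20}
\]
for small $c_1$. Thus $\Prob(\mathcal E)\ge0.9\,p\,(1-2np/M)\ge0.8\,p$. The argument for \eqref{eq:miss} is unchanged, and it gives $\risk(\mathcal M^{\beta,q}_{\alpha,1})\ge cdp$. \qed

\end{document}
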